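\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\T}{{\bf T}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\F}{{\cal F}}
\newcommand{\K}{{\cal K}}
\newcommand{\U}{{\cal U}}
\newcommand{\Lp}{{\cal L}_\psi}
\newcommand{\vol}{{\rm vol}}
\newcommand{\un}{{\rm un}}
\newcommand{\Res}{{\rm Res}}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1.}}
\newcommand{\sect}[1]{\bigskip\bigskip\centerline{\bf #1}\bigskip}

\begin{document}
\title{Twisted Exponential Sums without Non-degeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf Abstract}

\bigskip
Let $f$ be a Laurent polynomial in $n$ variables over a finite field $k$, with Newton polyhedron $\Delta$ at infinity. For non-degenerate $f$, Fu determined the dimensions and weights of $H_c^i(\T^n_{\bar k},\K_\chi\otimes f^\ast\Lp)$. We study these groups for arbitrary $f$, in every characteristic. We show that their dimensions and weights depend on $\chi$ only through its multiplicative relations lying in the projection body of $\Delta$. If there is no such relation, the cohomology is concentrated in degree $n$ and pure, and the twisted exponential sum is at most $n!\vol(\Delta)q^{n/2}$. The projection body cannot be shrunk by any constant factor. We also give a necessary and sufficient condition for purity, and extend Fu's formula for the weights to degenerate polynomials.

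\sect{0. Introduction}

Let $k$ be a finite field of characteristic $p$ and cardinality $q$. Fix a nontrivial additive character $\psi$ of $k$ and a prime $l\ne p$. Given a Laurent polynomial $f\in k[X_1^{\pm1},\ldots,X_n^{\pm1}]$ and multiplicative characters $\chi=(\chi_1,\ldots,\chi_n)$, consider the sum
$$S(f,\chi)=\sum_{x_i\in k^\ast}\chi_1(x_1)\cdots\chi_n(x_n)\psi(f(x_1,\ldots,x_n)).$$
Write $\K_\chi$ for the Kummer sheaf on the torus $\T^n$, and $\Lp$ for the Artin-Schreier sheaf. Then $S(f,\chi)$ is the alternating sum of the traces of Frobenius on the $l$-adic cohomology groups
$$H_c^i(f,\chi)=H_c^i(\T^n_{\bar k},\F_\chi),\qquad \F_\chi=\K_\chi\otimes f^\ast\Lp .$$
Let $e_{i,w}(f,\chi)$ be the number of eigenvalues of weight $w$ on $H^i_c(f,\chi)$. It vanishes for $w>i$ by [D] 3.3.1, and for $i<n$ by Artin's vanishing theorem.

Let $\Delta_\infty(f)$ be the convex hull of $0$ and the exponents of $f$. For a face $\tau$, let $f_\tau$ be the sum of the terms of $f$ with exponent in $\tau$. If $0\notin\tau$ and $f_\tau$ has a critical point on $\T^n_{\bar k}$, we say that $f$ is {\it degenerate on} $\tau$. Suppose there is no such face and $\dim\Delta_\infty(f)=n$. Extending work of Adolphson-Sperber [AS2] and Denef-Loeser [DL], Fu [Fu] proved that only $H_c^n(f,\chi)$ is then nonzero and that its dimension is $n!\vol(\Delta_\infty(f))$, and he computed its weights. A weaker non-degeneracy condition, relative to a lattice, is treated in [AS3].

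Less is known for arbitrary $f$. The number
$$\mu(f)=\sum_i(-1)^{i-n}\dim H_c^i(f,\chi)$$
does not depend on $\chi$, and by [AS1] we have
$$0\le\mu(f)\le n!\vol(\Delta_\infty(f)).\eqno(1)$$
For trivial $\chi$ and $\dim\Delta_\infty(f)=n$, Wan and Zhang [WZ] bound the sum of the Betti numbers by $2^nn!\vol(\Delta_\infty(f))$. By the generic vanishing theorems of Gabber-Loeser [GL] and Forey-Fres\'an-Kowalski [FFK], the cohomology is concentrated in degree $n$ and pure for all but $O(q^{n-1})$ characters, and Bah and Shuddhodan [BS] have made this count uniform. Our aim is to say which characters are exceptional, and to describe the cohomology at those characters as well.

\bigskip
We begin with two normalizations. After scaling $f$, we may assume that $\psi$ factors through the trace to ${\bf F}_p$. Replacing a term $cX^{pa}$ of $f$ by $c^{1/p}X^a$ then does not change $\F_\chi$. So we may assume that $f$ is {\it reduced}, that is, that no nonzero exponent of $f$ lies in $p\Z^n$. Reduction does not enlarge $\Delta_\infty(f)$. It turns a non-degenerate polynomial into a non-degenerate one with the same polyhedron. If $\dim\Delta_\infty(f)<n$, a monomial change of variables and the K\"unneth formula lower the number of variables. Thus nothing is lost by assuming
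$$\hbox{$f$ is reduced, and $\Delta=\Delta_\infty(f)$ has dimension $n$.}\eqno({\rm H})$$

We allow characters of finite extensions of $k$, and identify a character with its composite with the norm. For $u,v\in\Z^n$ and a character $\rho$ in one variable, put
$$\chi^v=\chi_1^{v_1}\cdots\chi_n^{v_n},\qquad \rho^u=(\rho^{u_1},\ldots,\rho^{u_n}).$$
For a primitive vector $u$, let $\Delta/u$ be the image of $\Delta$ in ${\bf R}^n/{\bf R}u$, with volume normalized by the lattice $\Z^n/\Z u$. Define
$$\Pi(\Delta)=\{x\in{\bf R}^n:\ |\langle u,x\rangle|\le (n-1)!\vol(\Delta/u)\hbox{ for all primitive }u\}.$$
Up to the factor $(n-1)!$, this compact convex set is the {\it projection body} of $\Delta$. We call a primitive vector $v\in\Z^n$ a {\it short relation} of $\chi$ if
$$\varphi({\rm ord}\,\chi^v)\,v\in\Pi(\Delta),$$
where $\varphi$ is Euler's function. Let $L(\chi)\subset{\bf R}^n$ be the span of the short relations. It depends only on $\Delta$ and $\chi$. Our first result is the following.

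\head{Theorem 0.1} Assume (H).

(i) $H_c^i(f,\chi)=0$ unless $n\le i<n+\max(1,\dim L(\chi))$. In particular, if $\dim L(\chi)\le1$, then the cohomology is concentrated in degree $n$, it has dimension $\mu(f)$, and
$$|S(f,\chi)|\le\mu(f)q^{n/2}\le n!\vol(\Delta)q^{n/2}.$$

(ii) If $\chi$ has no short relation, then $H^n_c(f,\chi)$ is pure of weight $n$.

(iii) If $\chi^v=\chi'^v$ for every lattice vector $v\in L(\chi)+L(\chi')$, then $e_{i,w}(f,\chi)=e_{i,w}(f,\chi')$ for all $i$ and $w$.

\bigskip
There is no condition on $p$ or on the singularities of $f$. For $n=1$, part (i) is Weil's estimate. For $n=2$, it shows that the estimate can fail only for characters whose order is bounded in terms of $\Delta$.

\head{Corollary 0.2} Let $\Delta$ be an $n$-dimensional lattice polytope containing $0$, and suppose $\chi$ has no short relation with respect to $\Delta$. Then
$$|S(f,\chi)|\le n!\vol(\Delta)q^{n/2}$$
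for every Laurent polynomial $f$ with exponents in $\Delta$. In particular, $|S(f,\chi)|\le d^nq^{n/2}$ for every polynomial $f$ of degree at most $d$, provided that $\varphi({\rm ord}\,\chi^v)\max_i|v_i|>d^{n-1}$ for all primitive $v$.

\head{Proof} We may assume $f$ is reduced. If $\dim\Delta_\infty(f)=n$, apply Theorem 0.1, noting that $\Pi(\Delta_\infty(f))\subset\Pi(\Delta)$. Otherwise choose linearly independent lattice points $a_1,\ldots,a_{n-1}$ of $\Delta$ whose span contains the exponents of $f$, and a primitive $v$ orthogonal to them. For primitive $u$ we have
$$|\langle u,v\rangle|\le|\det(u,a_1,\ldots,a_{n-1})|\le(n-1)!\vol(\Delta/u).$$
So $v\in\Pi(\Delta)$, and hence $\chi^v\ne1$. As $f$ is invariant under the one-parameter subgroup $v$, the sum is zero. For the last assertion, let $\Delta$ be $d$ times the standard simplex. Taking coordinate vectors for $u$ gives $\Pi(\Delta)\subset[-d^{n-1},d^{n-1}]^n$.

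\bigskip
Part (iii) also applies to characters with many short relations, such as those which arise from mixed character sums.

\head{Corollary 0.3} Let $f,f_1,\ldots,f_m$ be Laurent polynomials in $n$ variables such that $F=f+\sum_iX_{n+i}f_i$ satisfies (H) in $n+m$ variables. Suppose that the morphism $g=(f_1,\ldots,f_m)$ from $\{f_1\cdots f_m\neq0\}\subset\T^n$ to $\T^m$ has finite fibres. Let $\chi_1,\ldots,\chi_m$ be nontrivial characters such that all short relations of $\chi=(1,\ldots,1,\chi_1^{-1},\ldots,\chi_m^{-1})$ with respect to $\Delta_\infty(F)$ lie in $\Z^n\times0$. Then
$$\Big|\sum_{x\in (k^\ast)^n}\chi_1(f_1(x))\cdots\chi_m(f_m(x))\psi(f(x))\Big|\le(n+m)!\vol(\Delta_\infty(F))q^{n/2}.$$

\head{Proof} Summing over the last $m$ variables shows that $S(F,\chi)$ is the displayed sum times $m$ Gauss sums. In the same way,
$$H_c^{i+m}(F,\chi)\cong H^i_c(\T^m_{\bar k},Rg_!f^\ast\Lp\otimes\K_{(\chi_1,\ldots,\chi_m)})$$
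as vector spaces. Since $g$ has finite fibres, $Rg_!f^\ast\Lp[n]$ lies in perverse degrees $\le0$. By Lemma 4.1 below, these groups vanish for $i>n$ for some other tuple $\chi'$ satisfying the same hypotheses. Indeed, when the $\chi_i'$ are chosen in turn, the hypotheses exclude only finitely many values at each step. Theorem 0.1 (iii) transfers the vanishing from $\chi'$ to $\chi$. Hence $|S(F,\chi)|\le\mu(F)q^{(n+m)/2}$, and we conclude by (1).

\bigskip
For a given $f$, only some of the short relations matter. Let $v$ be primitive. Choose monomial coordinates $(y_1,\ldots,y_{n-1},t)$ in which $v=(0,\ldots,0,1)$, and let $R\Psi_t$ denote nearby cycles along $t=0$ in $\T^{n-1}\times{\bf A}^1$. For a representation $V$ of the inertia group at $t=0$, let $V^\un$ be the largest subspace on which that group acts unipotently. Define the {\it resonance multiplicity}
$$\nu(v,\rho)=\sum_i(-1)^{i-n+1}\dim H_c^i(\T^{n-1}_{\bar k},R\Psi_t\F_\chi)^\un,$$
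where $\chi$ is any character with $\chi^v=\rho$. We check in \S2 that it does not depend on the choices. Put
$$\Res(\chi)=\{v\hbox{ primitive}:\ \nu(v,\chi^v)\ne0\}.$$
Let $\tau(v)$ be the face of $\Delta$ on which $\langle\cdot,v\rangle$ is minimal. When a face $\tau$ contains $0$, we regard $f_\tau$ as a function on the torus $\T_\tau={\rm Spec}\,k[\Z^n\cap{\rm span}\,\tau]$, where it again satisfies (H).

\head{Proposition 0.4} Assume (H).

(i) $\nu(v,\rho)$ is a non-negative integer which depends on $\rho$ only through its order.

(ii) $\big(\sum_\rho\nu(v,\rho)\big)v\in\Pi(\Delta)$. Hence every element of $\Res(\chi)$ is a short relation of $\chi$.

(iii) Suppose $\tau=\tau(v)$ contains $0$. Then $\nu(v,\rho)=\mu(f_\tau)$ if $\dim\tau=n-1$ and $\rho=1$, and $\nu(v,\rho)=0$ otherwise.

(iv) If $0\notin\tau(v)$ and $f$ is not degenerate on $\tau(v)$, then $\nu(v,\rho)=0$.

\bigskip
By (ii), Theorem 0.1 is a consequence of the next theorem.

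\head{Theorem 0.5} Assume (H).

(i) If $\chi^v=\chi'^v$ for every lattice vector $v$ in the span of $\Res(\chi)\cup\Res(\chi')$, then $e_{i,w}(f,\chi)=e_{i,w}(f,\chi')$ for all $i$ and $w$.

(ii) Let $\lambda$ be the dimension of the largest linear subspace of the convex cone generated by $\Res(\chi)$. Then $H^i_c(f,\chi)=0$ unless $n\le i<n+\max(1,\lambda)$.

(iii) $\displaystyle\sum_{i,w}(-1)^{i-n}(n-w)e_{i,w}(f,\chi)=\sum_v\nu(v,\chi^v)$.

(iv) The cohomology is concentrated in degree $n$ and pure of weight $n$ if and only if $\Res(\chi)$ is empty.

\bigskip
It follows that non-degeneracy on one side of $\Delta$ suffices for vanishing at all characters.

\head{Corollary 0.6} Assume (H). Let $u$ be an interior point of the cone generated by $\Delta$. Suppose $f$ is degenerate on no face $\tau(v)$ with $\langle u,v\rangle\le0$. Then $H_c^i(f,\chi)=0$ for all $i\ne n$ and all $\chi$.

\head{Proof} If $0\in\tau(v)$, then $\langle u,v\rangle>0$. Together with Proposition 0.4 (iv), this shows that $\langle u,v\rangle>0$ for all $v\in\Res(\chi)$. So $\lambda=0$.

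\bigskip
We turn to the individual weights. For a face $\tau$ of $\Delta$ of codimension $c_\tau$, let $\alpha_\tau(T)$ be Stanley's polynomial [S], written $\alpha({\rm cone}^\circ_\Delta(\tau))$ in [Fu]. These polynomials are characterized by $\alpha_\Delta=1$, $\deg\alpha_\tau<c_\tau$ for $\tau\neq\Delta$, and
$$T^{2c_\tau}\alpha_\tau(1/T)=\sum_{\tau'\supset\tau}(T^2-1)^{\dim\tau'-\dim\tau}\alpha_{\tau'}(T).\eqno(2)$$
Let ${\cal T}$ be the set of faces $\tau\ni0$, including $\Delta$, such that $\K_\chi$ is the inverse image of a Kummer sheaf $\K_{\chi_\tau}$ on $\T_\tau$. Put $E(f,\chi)=\sum_we_{n,w}(f,\chi)T^w$.

\head{Theorem 0.7} Assume (H), and suppose $0\in\tau(v)$ for every $v\in\Res(\chi)$. (This holds if $\chi$ has no short relation $v$ such that $f$ is degenerate on $\tau(v)$.) Then $H^i_c(f,\chi)=0$ for $i\ne n$, each pair $(f_\tau,\chi_\tau)$ with $\tau\in{\cal T}$ satisfies the same hypothesis, and $E(f,\chi)$ is determined recursively by
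$$\sum_{\tau\in{\cal T}}(-1)^{c_\tau}\alpha_\tau(T)E(f_\tau,\chi_\tau)=T^n\sum_{\tau\in{\cal T}}(-1)^{c_\tau}\alpha_\tau(1)\mu(f_\tau).$$

\bigskip
If $f$ is non-degenerate, the hypothesis holds for every $\chi$. Inserting the known value $\mu(f_\tau)=(\dim\tau)!\vol(\tau)$, we recover Theorems 0.1 and 0.4 of [Fu].

\head{Remark 0.8} (a) In Theorem 0.1 (ii), $\Pi(\Delta)$ cannot be replaced by $c\,\Pi(\Delta)$ for any constant $c<1$. Take $f=(X_2-1)^d/X_1$ with $d\ne p$ prime, $\chi_1$ of order $d$, and $\chi_2$ of very large order. Over every extension field the sum is, up to sign, a single Gauss sum, so weight $1$ occurs. The only short relations are $\pm(1,0)$. Here $\varphi(d)=d-1$, while $|x_1|\le d$ on $\Pi(\Delta)$.

(b) The threshold $d^{n-1}$ in Corollary 0.2 is asymptotically optimal as $d\to\infty$. Take $f=\sum_{i<n}X_i^{d-1}X_{i+1}$ and $v=(1,1-d,\ldots,(1-d)^{n-1})$. For general $\chi$ with $\chi^v=1$, we have $|S(f,\chi)|=(q-1)q^{(n-1)/2}$.

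(c) We do not evaluate $\mu(f)$ in closed form, and outside the range of Theorem 0.7 we do not compute the individual $e_{i,w}$. In general the latter are not determined by $\Delta$, $\mu$ and $\nu$. Let $p$ be odd and $f=X_3g(X_1,X_2)$, where $g=0$ is a plane quartic transversal to the coordinate triangle, with three nodes and no other singularity. The quartic may be irreducible, or the union of a line and a smooth cubic. In both cases $\mu(f)=13$. The multiplicities also agree, by Proposition 0.4 and the proof of its part (iv), which shows that only the nodes contribute for $v=(0,0,-1)$. But $S(f,1)=q\,\#\{x\in(k^\ast)^2: g(x)=0\}-(q-1)^2$ is $O(q^{3/2})$ in the first case and asymptotic to $q^2$ in the second.

\bigskip
Our main tool is the Mellin transformation of Gabber and Loeser. The results of \S1 are of the kind proved in [GL] and [FFK], and we include short proofs in the form needed. The numbers $\nu(v,\rho)$ are modelled on the exponents in the determinant formulas of Loeser-Sabbah [LS] and Loeser [Lo], and Theorem 0.5 (iii) computes the weight of such a determinant. Over ${\bf C}$, boundary rays with nonzero Euler characteristic appear in [SV], and non-resonance conditions are familiar for hyperplane arrangements; see for example [X]. The one-variable Lemma 3.1 is essentially in Katz's book [K], and the use of intersection cohomology in Theorem 0.7 follows [DL] and [Fu]. The key step here is Proposition 2.3, which expresses the unipotent monodromy of a monomial as a sum over a half-space.

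In \S1 we show that the Mellin transform of $\F_\chi$ is torsion free. In \S2 we prove the half-space formula. Proposition 0.4 is proved in \S3, and Theorems 0.5 and 0.7 in \S4.

\sect{1. Mellin transforms}

In this section $\T$ is the $n$-dimensional torus over an algebraically closed field $\Omega\supset k$, and $f$ is any Laurent polynomial over $\Omega$. The Euler characteristic of a constructible complex on $\T$ is unchanged by a Kummer twist. To see this, twist by one coordinate at a time, project to that coordinate, and apply the Grothendieck-Ogg-Shafarevich formula.

Let $Q$ be a finite extension of ${\bf Q}_l$ containing the values of the characters under discussion, and let ${\cal O}$ be its ring of integers. Fix a generator of $\Z_l(1)$, so that the maximal pro-$l$ quotient of $\pi_1(\T)$ is $\Z_l^n$. Put $\Lambda={\cal O}[[\Z_l^n]]$. Let $\U$ be the lisse $\Lambda$-sheaf of rank one given by the tautological character $v\mapsto[v]$. Let $R$ be the completion of $\Lambda[1/l]$ at the augmentation ideal. It is flat over $\Lambda$, and
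$$R=Q[[s_1,\ldots,s_n]],\qquad [v]=\exp(s_v),\qquad s_v=v_1s_1+\cdots+v_ns_n .$$
For a constructible complex $K$ of $Q$-sheaves on $\T$, choose an ${\cal O}$-model and put
$$M_\ast(K)=R\Gamma(\T,K\otimes\U)\otimes_\Lambda R,\qquad M_!(K)=R\Gamma_c(\T,K\otimes\U)\otimes_\Lambda R.$$
If $j:\T\to Y$ is a toric variety and $Z\subset Y$ is locally closed, put
$$C(Z,K)=R\Gamma_c(Z,Rj_\ast(K\otimes\U))\otimes_\Lambda R.$$
These are bounded complexes with finitely generated cohomology over $R$, and the functors involved commute with derived change of coefficients. We use the following facts from [GL] \S3. For primitive $v$, let $\pi_v$ be the quotient map of $\T$ by the one-parameter subgroup $v$.

(a) $M_\ast(K)\otimes^L_RQ=R\Gamma(\T,K)$ and $M_!(K)\otimes^L_RQ=R\Gamma_c(\T,K)$. Moreover, $M_\ast(K)\otimes_R^LR/(s_v)=M_\ast(R\pi_{v\ast}K)$.

(b) If $K$ is perverse, then $M_\ast(K)$ is concentrated in degree $0$ ([GL] 3.4.1).

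\head{Lemma 1.1} Given $f$ and $j:\T\to Y$, there is a finite set $W\subset\Z^n-\{0\}$ with the following properties.

(i) If $\chi^v\ne1$ for all $v\in W$, then $Rj_\ast\F_\chi$ vanishes on $Y-\T$.

(ii) For every $\chi$ and every locally closed $Z\subset Y-\T$, the cohomology of $C(Z,\F_\chi)$ is killed by a power of $\prod_{v\in W}s_v$.

\head{Proof} Apply [dJ] 4.1 to the normalization of $Y$ in a component of the Artin-Schreier covering defined by $f$. We get an alteration $g:\tilde Y\to Y$ such that $\tilde Y$ is smooth, $g^{-1}(Y-\T)$ is a strict normal crossings divisor $\bigcup D_i$, and $f^\ast\Lp$ becomes trivial on $g^{-1}(\T)$. Let $W$ consist of the vectors
$$v(i)=({\rm ord}_{D_i}X_1,\ldots,{\rm ord}_{D_i}X_n).$$
They are nonzero, because the centre of ${\rm ord}_{D_i}$ on $Y$ is not in $\T$.

For a lisse sheaf $G$ on $\T$, the adjunction and trace maps $G\to Rg_\ast g^\ast G\to G$ compose to multiplication by $\deg g$, which is invertible in $Q$. By proper base change, it is therefore enough to prove the corresponding assertions on $\tilde Y$. The sheaf $g^\ast(\F_\chi\otimes\U)$ is tame of rank one. A generator of tame inertia along $D_i$ acts on it by $\zeta_i[v(i)]$, where $\zeta_i$ is a root of unity of the same order as $\chi^{v(i)}$. Hence $\zeta_i[v(i)]-1$ kills the stalks of all its higher direct images at the points of $D_i$. In $R$ this element is a unit, or a unit times $s_{v(i)}$. This gives (ii). The same argument without $\U$ gives (i).

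\bigskip
Call a lisse sheaf of rank one on $\T$ {\it essential} if, for every primitive $v$, it is nonconstant on the geometric generic fibre of $\pi_v$.

\head{Lemma 1.2} (i) If $f$ satisfies (H), then $\F_\chi$ is essential. So is its restriction to the geometric generic fibre of $X^u:\T\to\T^1$, for every primitive $u$.

(ii) Let $\F$ be essential, and let $\pi$ be the quotient map by a subtorus of dimension $r\ge1$. Then $R\pi_\ast\F[n]$ lies in perverse degrees $[1-r,0]$, and $R\pi_!\F[n]$ lies in perverse degrees $[0,r-1]$.

\head{Proof} (i) Take coordinates $(y,t)$ with $\pi_v(y,t)=y$. Over an algebraic closure of $\Omega(y)$, we may replace each term $cX^a=cy^bt^{dp^e}$ of $f$ with $p\nmid d$ by its $p^e$-th root. Since $f$ is reduced, the new exponents $a/p^e$ are distinct, so no cancellation occurs. Since $\dim\Delta=n$, there is at least one such term. Hence $\F_\chi$ is wildly ramified at $t=0$ or $t=\infty$ on this fibre. For the second assertion, note that when $\langle u,v\rangle=0$, restricting $\pi_v$ to the geometric generic fibre of $X^u$ does not change its geometric generic fibre.

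(ii) As $\pi$ is affine with fibres of dimension $r$, the complex $R\pi_\ast\F[n]$ lies in perverse degrees $[-r,0]$. By [BBD] 4.2.6, $\pi^\ast({}^pH^{-r}R\pi_\ast\F[n])[r]$ is a subobject of $\F[n]$. The latter is simple and is not an inverse image under $\pi$, so this subobject is zero. The assertion for $R\pi_!$ follows by duality.

\head{Proposition 1.3} If $\F_\chi$ is essential, then the $R$-module $N=M_\ast(\F_\chi[n])$ is torsion free.

\head{Proof} For primitive $v$, the complex $R\pi_{v\ast}\F_\chi[n]$ is perverse by Lemma 1.2. By (a) and (b), multiplication by $s_v$ is then injective on $N$. Apply Lemma 1.1 to a complete toric variety, and put $s=\prod_{v\in W}s_v$. We obtain
$$N\subset N[1/s]\cong H^0(M_!(\F_\chi[n]))[1/s].$$
By (a) and Artin's vanishing theorem, a minimal complex of free $R$-modules representing $M_!(\F_\chi[n])$ lies in degrees $\ge0$. Its $H^0$ is thus a submodule of a free module.

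\sect{2. Nearby cycles on toric varieties}

From now on $f$ satisfies (H). In this section we work over $\bar k$. For a strongly convex rational cone $\sigma$, let $U_\sigma$ be the affine toric variety and $O_\sigma$ its closed orbit. The monomial $X^u$ is regular on $U_\sigma$ and vanishes on $O_\sigma$ exactly when $u\in\check\sigma-\sigma^\perp$.

Let $u$ be primitive. Choose a decomposition $\T=\T'\times\T^1$ whose last coordinate is $t=X^u$. Let $\Lambda'$, $\U'$ and $R_u$ be the analogues for $\T'$ of $\Lambda$, $\U$ and $R$. Thus $R_u\subset R$ is the ring of power series in the $s_v$ with $\langle u,v\rangle=0$, and $R=R_u[[s]]$, where $s$ corresponds to the factor $\T^1$.

Let $I$ be the inertia group at $t=0$, let $P$ be the kernel of $I\to\Z_l(1)$, and let $\gamma$ be our generator of $I/P$. Let $V$ be a finitely generated $\Lambda'$-module with a continuous action of $I$. Then $P$ acts through a finite group of order prime to $l$. By Hensel's lemma, $V^P\otimes R_u$ is the direct sum of a module $V^\un$ on which $\gamma-1$ is topologically nilpotent and a module on which $\gamma-1$ is invertible. In particular, $V^\un$ is a direct summand of $V\otimes R_u$.

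\head{Lemma 2.1} Let $j:\T\to Y$ be a toric variety on which $t$ is regular, and let $Z\subset t^{-1}(0)$ be locally closed. For every constructible complex $K$ on $\T$, we have isomorphisms of $R_u$-modules
\begin{eqnarray*}
H^{i+1}(C(Z,K))&\cong&H^i_c(Z,R\Psi_tRj_\ast(K\otimes\U'))^\un,\\
H^{i+1}(C(Z,K)\otimes^L_{R_u}Q)&\cong&H^i_c(Z,R\Psi_tRj_\ast K)^\un .
\end{eqnarray*}
The modules in the first line are finitely generated over $R_u$. The alternating sum of their ranks equals the alternating sum of the dimensions of the spaces in the second line.

\head{Proof} The sheaf $\U$ is the tensor product of $\U'$ with the inverse image under $t$ of the tautological sheaf on $\T^1$. Since $j$ factors through $\{t\ne0\}$, we have
$$R\Gamma_c(Z,Rj_\ast(K\otimes\U))=R\Gamma\big(I,R\Gamma_c(Z,R\Psi_tRj_\ast(K\otimes\U'))\otimes_{\Lambda'}\Lambda\big),$$
where $I$ acts on $\Lambda$ through the tautological character of $\T^1$. (This is standard for finite quotients of $\Lambda$. All cohomology groups are then finite, so we may pass to the limit.) For $V$ as above, $R\Gamma(I,V\otimes_{\Lambda'}\Lambda)\otimes_\Lambda R$ is the complex
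$$\gamma e^s-1:\ (V^P\otimes R_u)[[s]]\to(V^P\otimes R_u)[[s]]$$
in degrees $0$ and $1$. This map is bijective on the summand where $\gamma-1$ is invertible. On $V^\un[[s]]$ it is a unit times $s+\log\gamma$, so it is injective with cokernel $V^\un$. The first isomorphism follows. The second is the same computation with ${\cal O}$ in place of $\Lambda'$. The last assertion holds because $C(Z,K)$ is a perfect complex over the regular local ring $R_u$.

\bigskip
For a bounded complex $C$ whose cohomology modules are finitely generated torsion $R$-modules, and for primitive $v$, put
$$\ell_v(C)=\sum_i(-1)^i\,{\rm length}\,H^i(C)_{(s_v)},$$
where the subscript denotes localization at the prime ideal $(s_v)$. Suppose an $R$-module $H$ is finitely generated over $R_u$ and is killed by a product of forms $s_v$ with $v\neq 0$. Then
$$\ell_v(H)=0\hbox{ if }\langle u,v\rangle=0,\qquad {\rm rank}_{R_u}H=\sum_{\langle u,v\rangle>0}\ell_v(H).\eqno(3)$$
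To see this, filter $H$ by modules $R/{\mathfrak p}$ with ${\mathfrak p}$ prime. Each ${\mathfrak p}$ contains some $s_v$, and primes of height at least two contribute nothing. The ring $R/(s_v)$ is isomorphic to $R_u$ if $\langle u,v\rangle\neq0$, and is not finite over $R_u$ otherwise.

\head{Lemma 2.2} Let $\sigma\ne0$ be a cone, let $v$ be primitive, and put $C_\sigma=C(O_\sigma,\F_\chi[n])$.

(i) If the line ${\bf R}v$ does not meet the relative interior of $\sigma$, then $\ell_v(C_\sigma)=0$.

(ii) If $\sigma$ is the ray generated by $v$, then $\ell_v(C_\sigma)=\nu(v,\chi^v)$.

\head{Proof} By Lemma 1.1, the cohomology of $C_\sigma$ is killed by a product of forms $s_{v'}$. By Lemma 2.1 applied to $U_\sigma$, it is finitely generated over $R_u$ for {\it every} primitive $u\in\check\sigma-\sigma^\perp$.

In case (i), the image of $\sigma$ in ${\bf R}^n/{\bf R}v$ is not a linear subspace. So we can choose such a $u$ orthogonal to $v$, and (3) applies.

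In case (ii), take $X^u$ to be the coordinate $t$ in the definition of $\nu$. By (i), we have $\ell_{v'}(C_\sigma)=0$ for $v'\ne\pm v$. So (3) identifies $\ell_v(C_\sigma)$ with the alternating sum of the ranks over $R_u$. By Lemma 2.1, this is the sum defining $\nu$.

\bigskip
In particular, the sum defining $\nu$ does not depend on the coordinates. It is the Euler characteristic of the unipotent summand of the perverse sheaf $R\Psi_t\F_\chi[n-1]$. Changing $\chi$ without changing $\chi^v$ twists this summand by a Kummer sheaf on $\T^{n-1}$. So $\nu(v,\rho)$ is well defined.

Let $\T'_{\bar\eta}$ be the geometric generic fibre of $t=X^u$. For a constructible complex $K$ on $\T$, put
$$r(u,K)=\sum_i(-1)^{i+1}\dim H^i(\T'_{\bar\eta},K)^\un,\qquad r(u,\chi)=r(u,\F_\chi[n]).$$
By [La1], $Rt_\ast K$ and $Rt_!K$ have the same class in the Grothendieck group of constructible sheaves on $\T^1_{\bar k}$. So we may equally use $H^i_c$ in this definition.

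\head{Proposition 2.3} Let $u$ be primitive.

(i) If $K$ is perverse, then $r(u,K)$ is the rank of the $R_u$-module $B=H^{-1}(\T'_{\bar\eta},K\otimes\U')^\un$. In particular $r(u,K)\ge0$.

(ii) We have
$$r(u,\chi)=\sum_{\langle u,v\rangle>0}\nu(v,\chi^v).$$
The terms are non-negative, and almost all of them are zero.

(iii) If $r(u,\chi)=0$, then $H^i_c(\T'_{\bar\eta},\F_\chi)^\un=0$ for every $i$.

\head{Proof} (i) Let $\Sigma$ be a fan whose support is the half-space $\langle u,\cdot\rangle\ge0$, and let $Y$ be its toric variety. Then $t:Y\to{\bf A}^1$ is proper. Put $Z=t^{-1}(0)$. By proper base change, $C(Z,K)$ does not depend on $\Sigma$, and $H^i(Z,R\Psi_tRj_\ast\,\cdot\,)=H^i(\T'_{\bar\eta},\,\cdot\,)$. The restriction of $K[-1]$ to $\T'_{\bar\eta}$ is perverse. By Lemma 2.1 and \S1 (b), $C(Z,K)$ is therefore the module $B$ placed in degree $0$, and its rank is $r(u,K)$.

(ii) Take $K=\F_\chi[n]$. By Lemma 1.1 and (3), $r(u,\chi)$ is the sum of the numbers $\ell_v(B)\ge 0$ over $\langle u,v\rangle>0$. Fix such a $v$, and choose $\Sigma$ to contain the ray generated by $v$. The fibre $Z$ is the union of the orbits $O_\sigma$ with $\sigma\not\subset u^\perp$, so $\ell_v(B)=\sum_\sigma\ell_v(C_\sigma)$. Among these cones, only that ray has a relative interior meeting ${\bf R}v$. Lemma 2.2 gives $\ell_v(B)=\nu(v,\chi^v)$.

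(iii) Take $K=\F_\chi^\vee[n]$, which corresponds to $(-f,\chi^{-1})$. By Poincar\'e duality, $r(u,K)=r(u,\chi)=0$. The module $B$ is a direct summand of the Mellin transform of $\F_\chi^\vee[n-1]$ on $\T'_{\bar\eta}$. This is torsion free over $R_u$, by Lemma 1.2 and Proposition 1.3. Having rank zero, $B$ is zero. The second isomorphism of Lemma 2.1 now gives $H^i(\T'_{\bar\eta},\F_\chi^\vee)^\un=0$ for all $i$, and we dualize.

\sect{3. Resonance multiplicities}

Let $K$ be a mixed complex on $\T^1$ over a finite field. For $x\in\{0,\infty\}$, let $a_x^i$ be the dimension of the unipotent part of the local monodromy of ${\cal H}^i(K)$ at $x$, and put $a_x=\sum_i(-1)^{i+1}a_x^i$. Say that $K$ is {\it non-resonant at} $x$ if all $a^i_x$ vanish. Let $\omega(K)$ be the alternating sum over $i$ of the sum of the weights on $H_c^i(\T^1_{\bar k},K)$. Below, ``almost all'' means all but finitely many.

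\head{Lemma 3.1} The following hold for almost all $\rho$.

(i) $\omega(K\otimes\K_\rho)-\omega(K)=a_0+a_\infty$.

(ii) If $K$ is non-resonant at $0$ or at $\infty$, then $H^i_c(\T^1_{\bar k},K)$ and $H^i_c(\T^1_{\bar k},K\otimes\K_\rho)$ have the same dimension for every $i$.

(iii) If $K$ is non-resonant at both points, they have the same weights, counted with multiplicity.

\head{Proof} For almost all $\rho$, the twist $K\otimes\K_\rho$ is non-resonant at both points. Suppose first that $K$ is a simple perverse sheaf, pure of weight $w$. The punctual case is trivial. If $K$ is geometrically constant of rank $b$, then $\omega(K)=-2b$, $a_0=a_\infty=b$, and the twist has no cohomology. Otherwise $K={\cal G}[1]$ for a middle extension sheaf ${\cal G}$, only $H_c^0(K)$ can be nonzero, and there is an exact sequence
$$0\to{\cal G}^{I_0}\oplus{\cal G}^{I_\infty}\to H^0_c(\T^1_{\bar k},K)\to H^1({\bf P}^1_{\bar k},j_\ast{\cal G})\to0.$$
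The last term is pure of weight $w$ by [D] 3.2.3. By [D] 1.8.4, each unipotent Jordan block of size $b$ contributes one eigenvalue of weight $w-b$ to the first term. As twisting preserves the Euler characteristic, the lemma holds for simple $K$.

In general, (i) follows by additivity. Under the hypothesis of (ii), no perverse constituent of $K$ or of its twist is geometrically constant. So all constituents have cohomology in degree $0$ only. Thus $H^i_c(K)$ is a successive extension of the groups $H^0_c$ of the constituents of ${}^pH^i(K)$, and likewise for the twist. This gives (ii) and (iii).

\head{Proof of Proposition 0.4} (i) Non-negativity is part of Proposition 2.3. Let $\iota$ be an automorphism of $\overline{\bf Q}$ fixing the $p$-th roots of unity. Characters of the same order are conjugate under such an $\iota$. So it is enough to prove that $\nu(v,\chi^v)=\nu(v,\iota\chi^v)$.

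For a Laurent polynomial $g$, put $\omega(g,\chi)=\sum_{i,w}(-1)^{i-n}w\,e_{i,w}(g,\chi)$. This number can be read from the $L$-function of $(g,\chi)$, and $\iota$ carries that $L$-function to the one of $(g,\iota\chi)$. Weights are invariant under $\iota$, so $\omega(g,\chi)=\omega(g,\iota\chi)$.

Let $u$ be primitive, $t=X^u$, and $g=f+t^d$. Here $d$ is a positive integer prime to $p$ and larger than all slopes at $\infty$ of the sheaves $R^it_!\F_\chi$ and $R^it_!\F_{\iota\chi}$. The complex $Rt_!\F_\chi[n]\otimes\Lp(t^d)$ has $a_0=r(u,\chi)$ and $a_\infty=0$. By Lemma 3.1 (i),
$$r(u,\chi)=\omega(g,\chi\rho^u)-\omega(g,\chi)$$
for almost all $\rho$, and similarly for $\iota\chi$. Hence $r(u,\chi)=r(u,\iota\chi)$ for all $u$.

By Proposition 2.3 (ii), it remains to see that a finitely supported function on primitive vectors is determined by its sums over open rational half-spaces. This is clear for $n=1$. For $n\ge2$, choose $u$ orthogonal to $v$ and to no vector of the support other than $\pm v$. Tilting $u$ slightly towards $v$ changes the sum by exactly the value at $v$.

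(ii) Let $u$ be primitive, with $d=\langle u,v\rangle$ positive and prime to $p$. Every character has exactly $d$ roots of degree $d$. So Proposition 2.3 (ii) gives
$$d\sum_\rho\nu(v,\rho)=\sum_\rho\nu(v,\rho^d)\le\sum_\rho r(u,\rho^u).$$
Put $V=H^{n-1}(\T'_{\bar\eta},f^\ast\Lp\otimes\U')$. Twisting by $\K_{\rho^u}=t^\ast\K_\rho$ leaves the module $V$ unchanged, and multiplies the action of $I$ by the character attached to $\rho$. By Proposition 2.3 (i), the numbers $r(u,\rho^u)$ are thus the ranks of the generalized eigenspaces in $V\otimes R_u$ of distinct tame characters of $I$. Any finite sum of them is at most the rank of $V\otimes R_u$.

By \S1 (a) and (b), this rank is the Euler characteristic of $f^\ast\Lp[n-1]$ on $\T'_{\bar\eta}$. It therefore equals $\mu(f|_{t=c})$ for general $c\in\bar k$. The Newton polyhedron of $f|_{t=c}$ lies in $\Delta/u$, so (1) yields
$$|\langle u,v\rangle|\sum_\rho\nu(v,\rho)\le(n-1)!\vol(\Delta/u).$$
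Both sides are even in $u$. By Cauchy's projection formula, the right-hand side is the restriction of a continuous, positively homogeneous function of degree one on ${\bf R}^n$. The directions of the primitive $u$ with $\langle u,v\rangle$ prime to $p$ are dense. So the inequality holds for all primitive $u$, which is the first assertion. If $\nu(v,\rho)\neq0$, then $\sum_{\rho'}\nu(v,\rho')\ge\varphi({\rm ord}\,\rho)$ by (i), and the second assertion follows.

(iii) In the coordinates $(y,t)$, the function $f$ is regular along $t=0$, with restriction $f_\tau$. So $R\Psi_t\F_\chi$ is a Kummer twist of $f_\tau^\ast\Lp$ on $\T^{n-1}$, on which $I$ acts by the character attached to $\rho$. Its Euler characteristic is zero when $\dim\tau<n-1$, by the K\"unneth formula.

(iv) Write $f=t^{-d}g(y,t)$, with $d>0$, $g$ regular along $t=0$, and $f_{\tau(v)}=t^{-d}g(y,0)$. We show that the unipotent part of $R\Psi_t\F_\chi$ vanishes at every point $(y,0)$. As $f_{\tau(v)}$ has no critical point, one of the following two cases occurs.

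Suppose some $\partial g/\partial y_i$ is nonzero at the point. Then $(g,t)$ is smooth there. The extension by zero of $\Lp(z/t^d)$ to the $(z,t)$-plane is locally acyclic over the $t$-line, by [La2] 1.3.1.2. By smooth base change, $R\Psi_t(f^\ast\Lp)$ vanishes at the point, and so does $R\Psi_t\F_\chi$.

Suppose $p\nmid d$ and $g(y,0)\ne0$. Then, \'etale locally, $f=t'^{-d}$ for an equation $t'$ of the divisor $t=0$. Up to a lisse factor, $\F_\chi$ is the inverse image under $t'$ of a wildly ramified sheaf of rank one. So the stalk of $Rj_\ast\F_\chi$ is zero. This stalk is the $I$-cohomology of the stalk of $R\Psi_t\F_\chi$, whose unipotent part therefore vanishes.

\sect{4. Cohomology and weights}

We need the following elementary form of generic vanishing.

\head{Lemma 4.1} Let $K$ be a complex on $\T^r_{\bar k}$ in perverse degrees $\le c$. Choose characters $\rho_1,\ldots,\rho_r$ in turn, each outside a suitable finite set depending on the previous ones. Then $H^i_c(\T^r_{\bar k},K\otimes\K_{(\rho_1,\ldots,\rho_r)})=0$ for $i>c$.

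\head{Proof} Let $\pi:\T^r\to\T^{r-1}$ forget the first coordinate, and let $G$ be a simple perverse constituent of $K$. If ${}^pH^1R\pi_!(G\otimes\K_{\rho_1})\ne0$, then $G\otimes\K_{\rho_1}$ is an inverse image under $\pi$, as in Lemma 1.2. This happens for at most one $\rho_1$. So $R\pi_!(K\otimes\K_{\rho_1})$ lies in perverse degrees $\le c$ for almost all $\rho_1$. We conclude by the projection formula and induction on $r$.

\head{Proof of Theorem 0.5} By Proposition 0.4 (ii), only finitely many $\nu(v,\rho)$ are nonzero. So for primitive $u$ and almost all $\rho$ we have
$$\Res(\chi\rho^u)=\Res(\chi)\cap u^\perp.\eqno(4)$$
We apply Lemma 3.1 to $K=Rt_!\F_\chi[n]$, where $t=X^u$. We have
$$H^i_c(\T^1_{\bar k},K\otimes\K_\rho)=H_c^{i+n}(f,\chi\rho^u),\qquad a_0=r(u,\chi),\qquad a_\infty=r(-u,\chi).$$
By Proposition 2.3, $K$ is non-resonant at $0$ if $\langle u,\cdot\rangle\le0$ on $\Res(\chi)$, and at $\infty$ if $\langle u,\cdot\rangle\ge0$ on $\Res(\chi)$.

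(i) We may assume $\chi\ne\chi'$. Let $L$ be the span in question. The homomorphism $v\mapsto(\chi'/\chi)^v$ has finite cyclic image and factors through the lattice $\Z^n/(L\cap\Z^n)$. Hence $\chi'=\chi\rho_0^u$ for some character $\rho_0$ and some primitive $u\in L^\perp$. For this $u$, the complexes attached to $\chi$ and to $\chi'$ are both non-resonant at $0$ and $\infty$. By Lemma 3.1 (iii), $e_{i,w}(f,\chi)$ and $e_{i,w}(f,\chi')$ both equal $e_{i,w}(f,\chi\rho^u)$ for almost all $\rho$.

(ii) Let $L$ be the largest linear subspace of the cone generated by $\Res(\chi)$. If the cone is not $L$, choose a primitive $u\in L^\perp$ which is positive on $\Res(\chi)-L$. By Lemma 3.1 (ii) and (4), we can replace $\chi$ by some $\chi\rho^u$ with the same Betti numbers and with $\Res(\chi\rho^u)\subset L$. So we may assume $\Res(\chi)\subset L$.

Let $\pi$ be the quotient map by the subtorus with cocharacter lattice $L\cap\Z^n$. The complex $R\pi_!\F_\chi[n]$ lies in perverse degrees $<\max(1,\lambda)$. This is clear if $\lambda=0$, and follows from Lemma 1.2 otherwise. Let $u_1,\ldots,u_{n-\lambda}$ be a basis of $L^\perp\cap\Z^n$. Multiply $\chi$ in turn by characters $\rho_i^{u_i}$, each time avoiding finitely many $\rho_i$. By (4) and Lemma 3.1, this changes neither $\Res(\chi)$ nor the Betti numbers. By Lemma 4.1, the final character has no cohomology in degrees $\ge n+\max(1,\lambda)$.

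(iii) Let $W$ be given by Lemma 1.1 for a complete toric variety. Choose a primitive $u$ orthogonal to no vector of $W\cup\Res(\chi)$. For almost all $\rho$, Lemma 1.1 (i) shows that the cohomology of $\F_{\chi\rho^u}$ is the same with and without compact supports. By Artin's vanishing theorem, duality and [D] 3.3.1, it is concentrated in degree $n$ and pure of weight $n$. Thus $\omega(K\otimes\K_\rho)=n\mu(f)$. Lemma 3.1 (i) and Proposition 2.3 (ii) now give
$$n\mu(f)-\omega(K)=r(u,\chi)+r(-u,\chi)=\sum_v\nu(v,\chi^v).$$

(iv) If $\Res(\chi)$ is empty, apply Lemma 3.1 (iii) with the same $u$. Conversely, if the cohomology is concentrated in degree $n$ and pure, the left-hand side of (iii) is zero. As the multiplicities are non-negative, $\Res(\chi)$ is empty.

\head{Proof of Theorem 0.7} The hypothesis says that every $v\in\Res(\chi)$ is non-negative on $\Delta$. Since $\dim\Delta=n$, the cone generated by $\Res(\chi)$ contains no line. So the vanishing follows from Theorem 0.5 (ii).

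We next show that $(f_\tau,\chi_\tau)$ inherits the hypothesis. A face containing a member of ${\cal T}$ belongs to ${\cal T}$, so by induction we may assume that $\tau$ has codimension one. Let $v$ be its primitive inner normal, and put $\F_\tau=\K_{\chi_\tau}\otimes f_\tau^\ast\Lp$. Since $\chi^v=1$, the sheaf $\F_\chi$ extends to a lisse sheaf $\bar\F$ on $\T_\tau\times{\bf A}^1$, whose restriction to the zero section is $\F_\tau$. Let $\bar\pi$ be the projection to $\T_\tau$. We have a distinguished triangle
$$\F_\tau[n-1]\to R\pi_{v!}\F_\chi[n]\to R\bar\pi_!\bar\F[n]\to.$$
The first term is perverse, and so is the second by Lemma 1.2. Hence the third lies in perverse degrees $\le0$. It lies in perverse degrees $\ge0$ because $\bar\pi$ is affine, so it is perverse too. For primitive $u\in{\rm span}\,\tau$, additivity and Proposition 2.3 (i) give
$$0\le r(u,\F_\tau[n-1])\le r(u,R\pi_{v!}\F_\chi[n])=r(u,\chi).$$
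If $-u$ lies in the cone generated by $\tau$, then $r(u,\chi)=0$ by the hypothesis and Proposition 2.3 (ii). The same proposition, applied to $f_\tau$, now shows that every element of $\Res(\chi_\tau)$ is non-negative on $\tau$, as required.

Write $E_\tau=E(f_\tau,\chi_\tau)$ and $\mu_\tau=\mu(f_\tau)$, and write $\tau'\lessdot\tau$ if $\tau'$ is a face of codimension one of $\tau$. By Theorem 0.5 (ii), (iii) and Proposition 0.4 (iii), for every $\tau\in{\cal T}$ we have
$$E_\tau(1)=\mu_\tau,\qquad E_\tau'(1)=\mu_\tau\dim\tau-\sum_{\tau'\in{\cal T},\ \tau'\lessdot\tau}\mu_{\tau'}.\eqno(5)$$

Let $\delta$ be the cone generated by $\Delta$, and let $j:\T^n\to Y={\rm Spec}\,k[\delta\cap\Z^n]$ be the open immersion. The orbits of $Y$ are the tori $\T_\tau$ with $0\in\tau$. The function $f$ is regular on $Y$, and its restriction to $\T_\tau$ is $f_\tau$. Put
$$G=j_{!\ast}(\K_\chi[n])\otimes f^\ast\Lp.$$
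By [Fu] Lemma 2.3 and Remark 2.2, which rest on [DL] 6.2, the restriction of $G$ to $\T_\tau$ is zero if $\tau\notin{\cal T}$, and is $\F_\tau[\dim\tau]\otimes A_\tau$ if $\tau\in{\cal T}$. Here $A_\tau$ is a complex on the ground field, in degrees $\le0$, whose alternating weight polynomial is $(-1)^{c_\tau}\alpha_\tau(T)$.

Each $\F_\tau$ has compactly supported cohomology only in degree $\dim\tau$, so $H^i_c(Y_{\bar k},G)=0$ for $i>0$. The same holds for $i<0$, because $Y$ is affine and $G$ is perverse. Hence
$$D(T)=\sum_{\tau\in{\cal T}}(-1)^{c_\tau}\alpha_\tau(T)E_\tau(T)$$
is the weight polynomial of $H^0_c(Y_{\bar k},G)$. Its coefficients are non-negative, and its degree is at most $n$ since $G$ is pure of weight $n$.

Differentiating (2) at $T=1$ gives
$$c_\tau\alpha_\tau(1)-\alpha'_\tau(1)=\sum_{\tau\lessdot\tau'}\alpha_{\tau'}(1).$$
Using (5) and collecting the coefficient of each $\mu_\tau$, we find
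$$D'(1)-nD(1)=\sum_{\tau\in{\cal T}}(-1)^{c_\tau}\mu_\tau\Big(\alpha_\tau'(1)-c_\tau\alpha_\tau(1)+\sum_{\tau\lessdot\tau'}\alpha_{\tau'}(1)\Big)=0.$$
For a polynomial of degree at most $n$ with non-negative coefficients, this forces $D(T)=D(1)T^n$, which is the asserted formula.

\bigskip\bigskip
\noindent{\bf References.}

\begingroup
\parindent=0pt \parskip=6pt

[AS1] A. Adolphson and S. Sperber, {\it Newton polyhedra and the degree of the $L$-function associated to an exponential sum}, Invent. Math. 88 (1987), 555-569.

[AS2] A. Adolphson and S. Sperber, {\it Twisted exponential sums and Newton polyhedra}, J. Reine Angew. Math. 443 (1993), 151-177.

[AS3] A. Adolphson and S. Sperber, {\it Exponential sums nondegenerate relative to a lattice}, Algebra Number Theory 3 (2009), 881-906.

[BBD] A. Beilinson, J. Bernstein and P. Deligne, {\it Faisceaux pervers}, Ast\'erisque 100 (1982).

[BS] A. Bah and K. V. Shuddhodan, {\it Uniform stratified vanishing and equidistribution on ${\bf G}_m^d$}, arXiv:2608.00304.

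[D] P. Deligne, {\it La conjecture de Weil II}, Publ. Math. IHES 52 (1980), 137-252.

[dJ] A. J. de Jong, {\it Smoothness, semi-stability and alterations}, Publ. Math. IHES 83 (1996), 51-93.

[DL] J. Denef and F. Loeser, {\it Weights of exponential sums, intersection cohomology, and Newton polyhedra}, Invent. Math. 106 (1991), 275-294.

[FFK] A. Forey, J. Fres\'an and E. Kowalski, {\it Arithmetic Fourier transforms over finite fields}, arXiv:2109.11961.

[Fu] L. Fu, {\it Twisted exponential sums}, arXiv preprint, July 2006.

[GL] O. Gabber and F. Loeser, {\it Faisceaux pervers $l$-adiques sur un tore}, Duke Math. J. 83 (1996), 501-606.

[K] N. Katz, {\it Convolution and equidistribution}, Annals of Math. Studies 180, Princeton University Press 2012.

[La1] G. Laumon, {\it Comparaison de caract\'eristiques d'Euler-Poincar\'e en cohomologie $l$-adique}, C. R. Acad. Sci. Paris 292 (1981), 209-212.

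[La2] G. Laumon, {\it Transformation de Fourier, constantes d'\'equations fonctionnelles et conjecture de Weil}, Publ. Math. IHES 65 (1987), 131-210.

[Lo] F. Loeser, {\it Faisceaux pervers, transformation de Mellin et d\'eterminants}, M\'em. Soc. Math. France 66 (1996).

[LS] F. Loeser and C. Sabbah, {\it \'Equations aux diff\'erences finies et d\'eterminants d'int\'egrales de fonctions multiformes}, Comment. Math. Helv. 66 (1991), 458-503.

[S] R. Stanley, {\it Generalized $h$-vectors, intersection cohomology of toric varieties, and related results}, Adv. Stud. Pure Math. 11 (1987), 187-213.

[SV] A.-L. Sattelberger and R. van der Veer, {\it Maximum likelihood estimation from a tropical and a Bernstein-Sato perspective}, arXiv:2101.03570.

[WZ] D. Wan and D. Zhang, {\it Betti number bounds for varieties and exponential sums}, arXiv:2501.12623.

[X] B. Xie, {\it Combinatorial nonresonance theorems for hyperplane arrangement complements}, arXiv:2605.01408.

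\endgroup
\end{document}
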